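\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\oV}{\overline{V}}

\begin{document}

\title{Local times at the supremum: a general invariance principle, the optimal
rate for skeletons and almost sure convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X^{(n)}$ be random walks or L\'evy processes converging in probability to
an arbitrary L\'evy process $X$, and let $a_n$ and $a$ be their mean numbers of
records before an exponential time. We prove that the normalised local times at
the supremum converge to that of $X$ if and only if $a_n\to a$, and we give an
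error bound which holds for every coupling. When $X$ is not compound Poisson, we
find all the other possible limits. For the skeleton of $X$ with mesh $1/n$, we
show that the $L^2$ error is at most $40/\sqrt{a_n}$, whatever $X$ is, and that
this order cannot be improved. The convergence is always almost sure along
nested grids, but it may fail to be so along all integers.
\end{abstract}

\section{Introduction}

The local time of a L\'evy process at its supremum is the continuous counterpart
of the number of records of a random walk. It is not a continuous functional of
the path. So when random walks or L\'evy processes $X^{(n)}$ converge to a
L\'evy process $X$, one has to ask whether their local times $L^{(n)}$ follow,
in which sense, and how fast.

Early answers were given by Greenwood, Omey and Teugels \cite{got} for a single
walk attracted to a stable law, and by Duquesne and Le Gall \cite{dlg} for
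skip-free walks. The reference result is due to Chaumont and Doney
\cite[Theorems 2 and 3]{cd}. It states that $L^{(n)}\to L$ locally uniformly in
probability if $X^{(n)}\to X$ a.s. and $0$ is regular for $(0,\infty)$ for the
L\'evy processes involved. These authors indicate that an analogue could be
formulated in the irregular case, but do not state one.

Mijatovi\'c and Uribe Bravo \cite{mu} later proved an invariance principle for
the local times of general regenerative processes. Their limit must be regular
and instantaneous, and they recover the result of \cite{cd} for walks when both
half-lines are regular. None of these theorems gives a rate or almost sure
convergence. Rates are known for the discretisation of the supremum itself
\cite{iv,bi}, and for the local time of a diffusion at a fixed level \cite{ja}.

Here we first remove every assumption on $X$. Theorem \ref{th1} gives a
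necessary and sufficient condition for the convergence of $L^{(n)}$ to $L$. It
holds automatically in the setting of \cite{cd}, and in no other. We deduce it
from Theorem \ref{th2}, an explicit inequality between the local times of any
two coupled processes. Theorem \ref{th3} describes what happens when the
condition fails: the records of $X$ then receive independent geometric or
exponential weights.

The last section deals with the skeleton $(X_{k/n},\,k\ge0)$. Theorem \ref{th4}
bounds the error by $40/\sqrt{a_n}$ for all L\'evy processes at once, where $a_n$
is the norming constant of \cite{cd}, and this order is optimal. Theorem
\ref{th5} shows that along dyadic, or more generally nested, grids the
convergence is almost sure for every L\'evy process. Theorem \ref{th6} shows
that this is false along the sequence of all integers.

Two points are not settled. We do not know whether the bound of Theorem
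\ref{th2} is optimal for arbitrary couplings. Also, when $X$ is compound Poisson
there are limits other than those of Theorem \ref{th3}, and we do not classify
them.

\section{Preliminaries}

By a \emph{process} we mean either a real L\'evy process or a random walk run at
some integer speed $n$, that is $X_t=S_{[nt]}$. Let $M_t=\sup_{s\le t}X_s$, and
let $\ee$ be an exponential time with mean one, independent of all the processes
considered. We put $\rho(t)=\p(X_t>0)$, $g=\inf\{t:M_t=M_\ee\}$ and
\[
V(x)=\p(M_\ee\le x),\qquad \oV(x)=V(x)-V(0),\qquad a=1/V(0)\in[1,\infty].
\]
By the strong Markov property at a first passage time, $V$ is subadditive on
$[0,\infty)$. For a L\'evy process, the Wiener--Hopf factorisation gives
\begin{equation}\label{wh}
a=\exp\int_0^\infty e^{-t}\rho(t)\,\frac{dt}t,\qquad
\e\, e^{-\alpha g}=\exp\left(-\int_0^\infty(1-e^{-\alpha t})e^{-t}\rho(t)\,
\frac{dt}t\right).
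\end{equation}
For a walk, $dt/t$ has to be replaced by $\sum_{k\ge1}k^{-1}\delta_{k/n}$. We
refer to \cite[Chapter VI]{be} and \cite{do} for these facts and the following
ones.

We have $a=\infty$ exactly when $X$ is a L\'evy process for which $0$ is regular
for $(0,\infty)$. Then $L$ denotes the continuous local time of $M-X$ at $0$,
normalised by $\e L_\ee=1$, and $L_\ee$ is exponentially distributed.

If $a<\infty$, the \emph{records} $T_0=0$,
$T_{k+1}=\inf\{t>T_k:X_t>X_{T_k}\}$ form a renewal process, and $X$ jumps
strictly above its past supremum at each finite $T_k$, $k\ge1$. We then set
\[
\Lambda_t=\#\{k\ge0:T_k\le t\},\qquad L_t=\Lambda_t/a .
\]
Note that time $0$ is counted. The variable $\Lambda_\ee$ is geometric on
$\{1,2,\dots\}$ with mean $a$, and for a walk $a$ is the norming constant of
\cite{cd}.

In all cases, apart from its initial value $1/a$, $L$ increases only when $M$
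does, and $(X,L)$ starts afresh at the first passage times of $X$. It follows
that
\begin{equation}\label{mom}
\e L_\ee=1,\qquad \e L_\ee^2=2-1/a,\qquad \p(g\le t)=\e L_{t\wedge\ee}.
\end{equation}
Each moment of $L_\ee$ is bounded independently of the process.

In the sequel $X^{(n)}$ is a L\'evy process or a walk run at speed $n$, and
$L^{(n)}$, $a_n$, $V_n$, $\rho_n$, etc.\ refer to it. Convergence of processes
is meant in Skorokhod's topology on $[0,\infty)$. We use the distance
\[
d(f,f')=\inf_\lambda\ \sup_{t\le\ee}\
\max\big(|\lambda(t)-t|,\,|f'(\lambda(t))-f(t)|\big),
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,\ee]$. Since
$\ee$ is unbounded and is a.s. a continuity point of the limit, convergence in
probability is equivalent to $d\to0$ in probability. The letter $C$ stands for a
universal constant, which may change from line to line.

\section{Main results}

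The following theorem extends Theorems 2 and 3 of \cite{cd} to all L\'evy
processes.

\begin{theorem}\label{th1}
Let $X$ be any L\'evy process and assume that $X^{(n)}\to X$ in probability.
Then $\liminf a_n\ge a$, and the following assertions are equivalent:
\begin{itemize}
\item[$(i)$] $a_n\to a$;
\item[$(ii)$] $(X^{(n)},L^{(n)})\to(X,L)$ in probability, as
$\mathbb{R}^2$-valued processes;
\item[$(iii)$] $L^{(n)}_t\to L_t$ in law for every $t>0$.
\end{itemize}
\end{theorem}

\begin{rem}
If $0$ is regular for $(0,\infty)$, then $a=\infty$ and $(i)$ is automatic. As
$L$ is continuous, we recover the result of \cite{cd}, which our proofs do not
use. For every other $X$, $(i)$ fails for some sequence of walks, see Remark
$\ref{allb}$.
\end{rem}

\noindent We will derive Theorem \ref{th1} from an inequality in which nothing
is assumed on the coupling.

\begin{theorem}\label{th2}
Let $X$ and $X'$ be two processes defined on the same space. Let
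$\delta,\eta>0$ and $p=\p(d(X,X')\ge\delta)$. Then
\[
\e\big[1\wedge d\big((X,L),(X',L')\big)\big]\le\delta+
C\left(\sqrt{\oV(\eta)}+\sqrt{\oV'(\eta)}+\frac\delta\eta+\sqrt p\right).
\]
\end{theorem}

\begin{rem}
We have $V'(\eta)\le V(\eta+\delta)+p$. So if $V(x)=O(x^\gamma)$ for some
$\gamma\in(0,1]$ and $p\le\delta$, the bound is $O(\delta^{\gamma/(2+\gamma)})$.
\end{rem}

\noindent The proof compares $L$ with a quantity which is stable under
perturbations of the path. Let $\theta_0=0$,
$\theta_{k+1}=\inf\{t:M_t>M_{\theta_k}+\eta\}$ and
\[
\Gamma_\eta(t)=\#\{k\ge0:\theta_k\le t\}.
\]
This is a covering number for the range of $M$. For subordinators, its law of
large numbers is due to Savov \cite{sa} and its central limit theorem to Barker
\cite{ba}. We need a non-asymptotic version.

\begin{lemma}\label{cover}
For any process, $\Gamma_\eta(\ee)$ is geometric with mean $1/V(\eta)$, and
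\[
\Big\|\sup_{t\le\ee}|L_t-V(\eta)\Gamma_\eta(t)|\Big\|_2\le3\sqrt{\oV(\eta)}.
\]
\end{lemma}

\begin{proof}
Put $v=V(\eta)$. Kill the process at $\ee$ and let $\xi_k$ be the local time
accumulated on $[\theta_k,\theta_{k+1})$. The process starts afresh at each
$\theta_k\le\ee$, and $\p(\theta_1>\ee)=v$. This gives the first assertion.
By Wald's identity and (\ref{mom}), it also gives $\e\xi_0=v$.

When $X$ is at its supremum before $\theta_1$, the level $\eta$ is at most $\eta$
above it. So the strong Markov property at inverse local times yields
$\e(\xi_0-l)^+\le v\,\p(\xi_0>l)$, for all $l\ge0$ if $a=\infty$, and for
$l\in\{0,1/a,2/a,\dots\}$ otherwise. Integrating or summing over $l$, we get
$\e\xi_0^2+v/a\le2v^2$, that is $\mathrm{Var}\,\xi_0\le v\oV(\eta)$.

Hence the martingale $Z_l=\sum_{k<l}(\xi_k-v)\ind_{\{\theta_k\le\ee\}}$
satisfies $\e Z_\infty^2\le\oV(\eta)$. For $t\le\ee$ in
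$[\theta_l,\theta_{l+1})$ we have $\Gamma_\eta(t)=l+1$, and so
\[
Z_l-\oV(\eta)\le L_t-v\Gamma_\eta(t)\le Z_{l+1}.
\]
Doob's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th2}$]
We may assume that $p\le1/8$ and $k:=[\eta/(12\delta)]\ge1$. The interval
$[\eta/2,\eta]$ contains $k$ adjacent intervals of length $6\delta$, and
$V(\eta)\le2V(\eta/2)$. So for one of them, say $[x-3\delta,x+3\delta]$, the
numbers $v=V(x-3\delta)$ and $w=V(x+3\delta)$ satisfy
\[
1\le w/v\le2^{1/k}\le1+24\,\delta/\eta .
\]

On $G=\{d(X,X')<\delta\}$, take a time change $\lambda$ which achieves a distance
less than $\delta$. Then $|M'_{\lambda(t)}-M_t|\le\delta$ for $t\le\ee$, and we
claim that
\begin{equation}\label{sand}
\Gamma_{x+3\delta}(t)\le\Gamma'_x(\lambda(t))\le\Gamma_{x-3\delta}(t),
\qquad t\le\ee .
\end{equation}
Indeed, let $\theta_j$ and $\theta_j'$ be the times which define
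$\Gamma_{x+3\delta}$ and $\Gamma'_x$. If $\theta'_j\le\lambda(\theta_j)$ and
$\theta_{j+1}\le\ee$, then
\[
M'_{\lambda(\theta_{j+1})}\ge M_{\theta_j}+x+2\delta>M'_{\theta'_j}+x,
\]
so that $\theta'_{j+1}\le\lambda(\theta_{j+1})$. This proves the first
inequality, and the second one follows by symmetry.

Put $v'=V'(x)$. A geometric variable $\Gamma$ satisfies
$\e(\Gamma;G^c)\le\sqrt{2p}\,\e\Gamma$. Taking expectations in (\ref{sand}) at
$t=\ee$ therefore gives
\[
(1-\sqrt{2p})\,v\le v'\le w/(1-\sqrt{2p}).
\]
So $v'/v$ and $v'/w$ are at most $4$, and are within
$C(\delta/\eta+\sqrt p)$ of $1$. Let $E_+$, $E'$ and $E_-$ be the suprema of
Lemma \ref{cover} for the three counts in (\ref{sand}). On $G$,
\[
\frac{v'}w(L_t-E_+)-E'\le L'_{\lambda(t)}\le\frac{v'}v(L_t+E_-)+E',
\qquad t\le\ee .
\]
The result follows from Lemma \ref{cover} and $\e L_\ee=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
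Choose $\delta_n\to0$ such that $p_n=\p(d(X,X^{(n)})\ge\delta_n)\to0$. As
$V_n(\eta)\le V(\eta+\delta_n)+p_n$, we have $\limsup V_n(\eta)\le V(\eta)$ for
all $\eta\ge0$. For $\eta=0$ this is $\liminf a_n\ge a$.

Under $(i)$, $\limsup\oV_n(\eta)\le\oV(\eta)$. Letting $n\to\infty$ and then
$\eta\to0$ in Theorem \ref{th2} proves $(ii)$. Next, $(ii)$ implies $(iii)$
because $L$ is a.s. continuous at each fixed $t>0$. Finally, under $(iii)$,
$L^{(n)}_\ee\to L_\ee$ in law. The second moments converge too, and (\ref{mom})
gives $(i)$.
\end{proof}

\noindent We now suppose that $a<\infty$ and look for the other limits. For
$b\in[a,\infty]$, let $\xi_0,\xi_1,\dots$ be i.i.d. variables with mean $1/a$,
independent of $X$. We take $b\xi_k$ geometric on $\{1,2,\dots\}$ if $b<\infty$,
and $\xi_k$ exponential if $b=\infty$. Put
\[
L^{[b]}_t=\sum_{k\ge0}\xi_k\ind_{\{T_k\le t\}} .
\]
Thus $L^{[a]}=L$, while $L^{[\infty]}$ is the usual randomised local time at an
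irregular point \cite[Chapter IV]{be}. In the next statement, convergence of
the local times is that of the finite dimensional distributions at positive
times, jointly with the whole path of the process.

\begin{theorem}\label{th3}
Let $X$ be a L\'evy process with $a<\infty$, assume that $X^{(n)}\to X$ in law,
and let $b\in[a,\infty]$. Then $(X^{(n)},L^{(n)})\to(X,L^{[b]})$ in law if and
only if $a_n\to b$ and
\begin{equation}\label{ties}
\int_0^\infty e^{-t}|\rho_n(t)-\rho(t)|\,dt\to0 .
\end{equation}
Condition $(\ref{ties})$ always holds if $X$ is not compound Poisson. In this
case the pairs $(X,L^{[b]})$ are the only possible limits.
\end{theorem}

\begin{proof}
If $X$ is not compound Poisson, then $\p(X_t=0)=0$ for almost every $t$
\cite[Proposition I.15]{be}, which gives (\ref{ties}). The last assertion then
follows from the first one by extracting a subsequence along which $a_n$
converges.

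Assume that $a_n\to b$ and that (\ref{ties}) holds. By Skorokhod's
representation we may suppose that $X^{(n)}\to X$ a.s. By (\ref{wh}) and
(\ref{ties}), $g^{(n)}\to g$ in law. Since $\p(g=0)=1/a$, there are
$\eps_n\downarrow0$ such that $\liminf\p(g^{(n)}\le\eps_n)\ge1/a$. Define
\[
\sigma^n_0=0,\qquad
\sigma^n_{k+1}=\inf\{t:M^{(n)}_t>M^{(n)}_{\sigma^n_k+\eps_n}\}.
\]
All the increase of $M^{(n)}$ and $L^{(n)}$ takes place on the intervals
$[\sigma^n_k,\sigma^n_k+\eps_n]$. Let $\xi^n_k$ be the local time accumulated on
the $k$-th interval. If $\sigma^n_k=\infty$, let $\xi_k^n$ be an independent copy
of $\xi^n_0$.

The number $\nu_n$ of $\sigma^n_k\le\ee$ is geometric with mean
$1/\p(g^{(n)}\le\eps_n)$, so $\limsup\e\nu_n\le a=\e\Lambda_\ee$. On the other
hand $M$ jumps at each finite $T_k$, $k\ge1$, so each $T_k$ is a limit of points
of $\{\sigma^n_j:j\ge0\}$. Hence $\liminf\nu_n\ge\Lambda_\ee$ a.s. It follows
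that $\e|\nu_n-\Lambda_\ee|\to0$, and then that $\sigma^n_k\to T_k$ in
probability, in $[0,\infty]$, for each $k$.

The $\xi^n_k$ are identically distributed, and tight by (\ref{mom}). Take a
subsequence along which $(X^{(n)},(\xi^n_k)_k)$ converges in law to some
$(X,(\xi_k)_k)$. Fix $k$, and let $\widetilde X^{(n)}$ be obtained from $X^{(n)}$
by setting to zero its increments on $(\sigma^n_k,\sigma^n_k+\eps_n]$. By the
strong Markov property, $\xi^n_k$ is independent of
$(\widetilde X^{(n)},\xi^n_0,\dots,\xi^n_{k-1})$. Moreover
$\sup|\widetilde X^{(n)}-X^{(n)}|$ is stochastically smaller than
$\sup_{t\le\eps_n}|X^{(n)}_t|$, which tends to $0$ in probability. So the $\xi_k$
are i.i.d. and independent of $X$, and $L^{(n)}$ converges, jointly with
$X^{(n)}$, to $\sum_k\xi_k\ind_{\{T_k\le\cdot\}}$.

It remains to identify the law of $\xi_0$. The sum $\sum_{k<\Lambda_\ee}\xi_k$
has the limit law of $L^{(n)}_\ee$, which is also the law of $L^{[b]}_\ee$. As
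$z\mapsto\e z^{\Lambda_\ee}$ is injective on $[0,1]$, this determines the Laplace
transform of $\xi_0$.

Conversely, assume convergence to $(X,L^{[b]})$. By (\ref{mom}), $a_n\to b$ and
\[
\p(g^{(n)}\le t)\to\e L^{[b]}_{t\wedge\ee}=\e L_{t\wedge\ee}=\p(g\le t),
\qquad t>0 .
\]
From (\ref{wh}) with $\alpha=1$ we get
$\int_0^\infty t^{-1}(1-e^{-t})e^{-t}(\rho_n(t)-\rho(t))\,dt\to0$. Since
$\liminf\rho_n(t)\ge\rho(t)$ for every $t$, (\ref{ties}) follows.
\end{proof}

\begin{rem}\label{allb}
For every $X$ with $a<\infty$, each $b\in[a,\infty]$ occurs. Let $B$ be an
independent Brownian motion, and let $a_{n,c}$ be the constant of the walk
$X_{k/n}+cB_{k/n}-\sqrt c\,k/n$. It is continuous in $c\ge0$ by $(\ref{wh})$,
and $a_{n,0}\le a$. For fixed $c>0$, $a_{n,c}\to\infty$ by Theorem $\ref{th1}$.
So there are $c_n\to0$ with $a_{n,c_n}\to\infty$, and the intermediate value
theorem gives the finite values of $b$.

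For compound Poisson limits, $(\ref{ties})$ is a real restriction. Already for
$X=0$ and $X^{(n)}=Y/n$, $L^{(n)}$ is the local time of an arbitrary L\'evy
process $Y$.
\end{rem}

\section{Applications to discretely observed processes}

From now on $X$ is any L\'evy process and $X^{(n)}_t=X_{[nt]/n}$ is its
skeleton. It converges a.s. to $X$, and $a_n\le a$ because $M^{(n)}\le M$. By
Theorem \ref{th1}, $a_n\to a$ and $L^{(n)}\to L$ in probability. In this case we
can determine the best universal rate.

\begin{theorem}\label{th4}
For every L\'evy process and every $n\ge1$,
\[
\Big\|\sup_{t\le\ee}|L^{(n)}_t-L_t|\Big\|_2\le\frac{40}{\sqrt{a_n}} .
\]
\end{theorem}

\noindent On a fixed interval $[0,t]$, the same bound holds with an extra factor
$e^{t/2}$. If $X$ is strictly stable, $a_n\sim n^{\rho(1)}$ and the bound is of
order $n^{-\rho(1)/2}$.

\begin{rem}
The order $a_n^{-1/2}$ is optimal, and the $L^2$ norm cannot be replaced by any
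$L^p$ norm with $p>2$. Let $X_t=t+P_t-P'_t$, where $P,P'$ are independent unit
Poisson processes. Then $e^{-3}n\le a_n\le n+1$. With probability $e^{-6}/(2n)$,
we have $\ee>2$ and the only jumps before time $2$ are an upward jump followed by
a downward one, within a single grid interval of $[0,1]$. The skeleton does not
see them. So $L$ is constant during a unit of time in which $L^{(n)}$ increases
by at least $1/2$. Hence $\e\sup_{t\le\ee}|L^{(n)}_t-L_t|^p\ge c_p/a_n$ for some
$c_p>0$.
\end{rem}

\begin{rem}
For Brownian motion, $a_n^{-1/2}\sim n^{-1/4}$ is also the order of the typical
error. Here $L=\sqrt2M$ and $a_n=\sqrt n+o(1)$. The ladder heights of the
standard Gaussian walk have mean $1/\sqrt2$ and a finite positive variance, and
$M-M^{(n)}=O(n^{-1/2}\log n)$ on compact sets. So at the $[\sqrt n]$-th record of
the skeleton, $n^{1/4}(L-L^{(n)})$ has a non-degenerate normal limit.
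\end{rem}

\noindent To prove Theorem \ref{th4} we compare two skeletons. Fix $n,r\ge1$. Let
$S_k=X_{k/(rn)}$ if $k/(rn)\le\ee$, and $S_k=-\infty$ otherwise. This is a random
walk whose steps may take the value $-\infty$, and $(\F_k)$ is its filtration. We
call it the \emph{fine} walk. Its restriction to the multiples of $r$ is the
\emph{coarse} walk, and the intervals $((j-1)r,jr]$ are the \emph{blocks}.

For the fine walk, $\R=\{T_0<T_1<\cdots\}$ is the set of records, $g$ is the last
one, $N_k=\#(\R\cap[0,k])$ and $M$ is the overall maximum. The same letters with
a star refer to the coarse walk. Let $V$ and $W$ be the distribution functions of
$M$ and $M^*$, so that $V\le W$ and
\[
A:=a_{rn}=1/V(0)\ \ge\ A^*:=a_n=1/W(0).
\]
Both functions are subadditive on $[0,\infty]$ and vanish on $(-\infty,0)$. We
also put
\[
m=\max_{0\le k\le r}S_k,\qquad I=\max_{0\le k\le r}(-S_k),\qquad
R_k=\max_{j\le k}S_j-S_k ,
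\]
with $R_k=\infty$ after the killing time. By time reversal, $R_r$ has the law of
$I$, and $R_u$ is stochastically smaller than $I$ for $u\le r$.

Let $\tau$ be a stopping time with $S_\tau>-\infty$, and let $u<r$ be the distance
from $\tau$ to the first multiple of $r$ not before it. For $z\ge0$,
\begin{equation}\label{phase}
\p\big(S_{jr}\le S_\tau-z\mbox{ for all }jr\ge\tau\,\big|\,\F_\tau\big)
\le\e W(I-z),
\end{equation}
since for a given value of $u$ the left-hand side equals $\e W(-S_u-z)$.

For $x\ge0$, we call a block an \emph{$x$-block} if the fine walk exceeds in it,
by more than $x$, the maximum of the coarse walk up to the beginning of the
block. Let $K(x)$ be the expected number of $x$-blocks. We need two lemmas.

\begin{lemma}\label{key}
We have $A^*\p(m>x)\le K(x)\le1/V(x)-1$ for $x\ge0$. Moreover,
\[
\e W(I)\le9/A^*\qquad\mbox{and}\qquad W-V\le9/A^* .
\]
\end{lemma}

\begin{proof}
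Each coarse record is followed by an $x$-block with probability $\p(m>x)$, which
gives the lower bound on $K$. After time $0$ or the end of an $x$-block, a new
$x$-block requires the walk to rise by more than $x$ above its current position.
This has probability at most $1-V(x)$, which gives the upper bound.

Let $y\ge0$ be a median of $m$. Stop the walk when $-S$ first reaches $z+y$,
where $z\ge0$. If this occurs by time $r$, the remaining steps up to time $r$ add
up to at most $y$ with probability at least $1/2$. So
$\p(I-y\ge z)\le2\p(-S_r\ge z)$, and
\begin{equation}\label{ott}
\e W(I-y)\le2\,\e W(-S_r)=2W(0)=2/A^* .
\end{equation}

Next, $V(2y)\le5/A^*$. This is clear if $y=0$. If $y>0$, then $\p(m>x)\ge1/2$ for
$x<y$, so the bounds on $K$ give $V(y-)\le2/A^*$. At its first passage above
$x\ge0$ the walk is strictly above $x$, so that $V(x+y)-V(x)\le V(y-)$. Hence
$V(2y)\le V(0)+2V(y-)\le5/A^*$.

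Applying (\ref{phase}) at the first passage above $2y$, and then (\ref{ott}), we
get
\[
W(y)\le V(2y)+\p(M^*\le y,\,M>2y)\le7/A^* .
\]
By subadditivity, $\e W(I)\le W(y)+\e W(I-y)\le9/A^*$. Finally,
$W(x)-V(x)=\p(M^*\le x<M)\le\e W(I)$, by (\ref{phase}) with $z=0$.
\end{proof}

\noindent For $i\ge1$ with $T^*_i<\infty$, let
\[
h_i=\max\{S_k:T^*_{i-1}\le k\le T^*_i\}-S_{T^*_i}
\]
be the height of the peak missed by the coarse walk. Put
$\Sigma_p=\e\sum_iV(h_i)^p$, the sum being over these $i$.

\begin{lemma}\label{peak}
We have $\Sigma_2\le19/A^*$ and $\Sigma_1\le5$.
\end{lemma}

\begin{proof}
Suppose that $h_i\ge x>0$. As $S_{T^*_i}>S_{T^*_{i-1}}$, the block containing the
peak is an $x$-block, and it ends at least $x$ below the peak. Apply the strong
Markov property at the first time in a block when the condition for being an
$x$-block is met. The conditional probability of such a descent is $\p(R_u\ge x)$
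for some $u<r$, so it is at most $\p(I\ge x)$. By Lemma \ref{key},
\[
\e\#\{i:h_i\ge x\}\le K(x)\p(I\ge x)\le\p(I\ge x)/V(x).
\]
Since $d(V^2)\le2V\,dV$,
\[
\Sigma_2\le A^*V(0)^2+2\int_{(0,\infty)}\p(I\ge x)\,dV(x)
\le\frac1{A^*}+2\,\e V(I)\le\frac{19}{A^*} .
\]
By the Cauchy--Schwarz inequality, $\Sigma_1\le\sqrt{A^*\Sigma_2}\le5$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th4}$]
Put $D_k=N_k/A-N^*_k/A^*$ and
\[
\alpha=\e\#\{k\in\R:k>g^*\},\qquad\beta=\e\#\{j\in\R^*:j\ge g\}.
\]
We start with a computation in the spirit of the energy formula for increasing
processes \cite{dm}. The conditional expected number of fine records after a
stopping time is $A$ times the conditional probability that there is one.
The same holds for coarse records, with $A^*$. Splitting the pairs
$(j,k)\in\R^*\times\R$ according to whether $j<k$ or $j\ge k$, we obtain
\[
\e(N_\infty N^*_\infty)=A(A^*-\beta)+A^*(A-\alpha).
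\]
Together with (\ref{mom}), this gives
\begin{equation}\label{energy}
\e D_\infty^2=\frac{2\beta-1}{A^*}+\frac{2\alpha-1}{A}.
\end{equation}

Let us bound $\beta=\e\sum_{j\in\R^*}V(R_j)$. For $l\ge1$ with $T^*_l<\infty$,
\begin{equation}\label{gap}
R_{T^*_l}=\max_{1\le i\le l}\big(h_i-(S_{T^*_l}-S_{T^*_i})\big)\ge0 .
\end{equation}
So $V(R_{T^*_l})\le\sum_{i\le l}V(h_i)\ind\{S_{T^*_l}-S_{T^*_i}\le h_i\}$. Given
$\F_{T^*_i}$, the expected number of $l\ge i$ for which this indicator equals $1$
is $A^*W(h_i)$. By Lemmas \ref{key} and \ref{peak},
\[
\beta\le1+A^*\,\e\sum_iV(h_i)W(h_i)\le1+A^*\Sigma_2+9\Sigma_1\le65 .
\]

We turn to $\alpha$. A fine record after $g^*$ is also a record of the walk
started at $g^*$. Summing over the possible values of $g^*$ gives
$\alpha\le A^*\e(N_\infty-1;\,M^*=0)$. On $\{M^*=0\}$, each fine record $k>0$
comes before $T^*_1=\infty$, and the coarse walk stays below $S_k$ afterwards. So
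by (\ref{phase}),
\[
\e(N_\infty-1;\,M^*=0)\le\e W(I)\,\e N_{T^*_1}.
\]
Moreover,
\[
\frac{\e N_{T^*_1}}A=\p(g\le T^*_1)
=\frac1{A^*}+\e\big(V(h_1);\,T^*_1<\infty\big)
=\frac{1+\Sigma_1}{A^*}\le\frac6{A^*}.
\]
Hence $\alpha/A\le54/A^*$, and (\ref{energy}) yields $\e D_\infty^2\le238/A^*$.

It remains to take the supremum over time. At a coarse record $j$,
\[
D_j=\e(D_\infty\,|\,\F_j)+V(R_j)-1/A^*,
\]
and $V(R_j)\le\max(1/A^*,\max_iV(h_i))$ by (\ref{gap}). For
$T^*_l\le k<T^*_{l+1}\le\infty$, we have
$D_{T^*_l}\le D_k\le D_{T^*_{l+1}}+1/A^*$. Therefore
\[
\sup_k|D_k|\le\sup_k|\e(D_\infty\,|\,\F_k)|+\max_iV(h_i)+2/A^* .
\]
By Doob's inequality and Lemma \ref{peak},
\[
\Big\|\sup_{t\le\ee}|L^{(rn)}_t-L^{(n)}_t|\Big\|_2
\le\frac{2\sqrt{238}+\sqrt{19}+2}{\sqrt{a_n}}\le\frac{40}{\sqrt{a_n}} .
\]
As $r\to\infty$, $L^{(rn)}\to L$ in probability, and Fatou's lemma concludes the
proof.
\end{proof}

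\noindent Theorem \ref{th4} gives almost sure convergence along any sequence
$(n_j)$ with $\sum_j1/a_{n_j}<\infty$. This does not settle even the dyadic case,
because $a_n$ may tend to infinity arbitrarily slowly. Nevertheless, no growth
condition is needed.

\begin{theorem}\label{th5}
Let $n_1<n_2<\cdots$ be integers such that each one divides the next. Then for
every L\'evy process, $L^{(n_j)}\to L$ almost surely. If $0$ is regular for
$(0,\infty)$, the convergence is uniform on compact sets.
\end{theorem}

\noindent The idea is to control at once all the grids which lie between two
grids having almost the same $a_n$. We first prove a maximal inequality.

\begin{lemma}\label{max}
For any real random walk $U$ and any $r\ge1$,
\[
\p\big(U_t>U_s\mbox{ for some }1\le t\le r,\ 0\le s\le t/2\big)
\le C\,\p\Big(\max_{k\le r}U_k>0\Big).
\]
\end{lemma}

\begin{proof}
Call $\eps$ the last probability. We may assume that $\eps\le1/6$. The values
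$t\le2$ contribute at most $2\eps$. For $t\ge3$, the interval $[4t/7,8t/9]$
contains an element $v$ of the set $\mathcal V=\{2,3,4,6,8,12,\dots\}$. If
$U_t>U_s$ with $s\le t/2$, then $U_v>U_s$ or $U_t>U_v$, and both $v-s$ and $t-v$
lie in $[v/8,v]$. By time reversal, the values $t\ge3$ thus contribute at most
$2\sum_{v\in\mathcal V,\,v\le r}p(v)$, where
\[
p(v)=\p(U_k>0\mbox{ for some }k\in[v/8,v]).
\]

Let $\zeta$ and $\zeta'$ be independent copies of $[v\ee]$. With probability
bounded below, $[\zeta,\zeta+\zeta']$ contains $[v/8,v]$. By the Wiener--Hopf
factorisation, the maximum of $U$ over $[\zeta,\zeta+\zeta']$ has the law of
$H-J+H'$, and $U_\zeta$ has the law of $H-J$. Here $H,H',J$ are independent, $H$
and $H'$ are distributed as $\max_{k\le\zeta}U_k$, and $J$ as
$-\min_{k\le\zeta}U_k$. Since $x\mapsto\p(J<x)$ is subadditive,
\[
p(v)\le C\,\p(J<H+H')\le2C\,\p(U_\zeta>0)
\le\frac{2C}v\sum_{k\ge1}e^{-k/v}\p(U_k>0).
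\]
Summing over $v$ and using (\ref{wh}), we get
\[
\sum_{v\in\mathcal V,\,v\le r}p(v)\le C\sum_{k\ge1}\frac{e^{-k/(2r)}}k\p(U_k>0)
=-C\log\p\Big(\max_{k\le2r\ee}U_k=0\Big).
\]
Cutting time into blocks of length $r$ shows that the last probability is at
least $1-\eps\,\e\lceil2\ee\rceil\ge1-3\eps$. The lemma follows.
\end{proof}

\noindent We return to the fine and coarse walks. For a divisor $q$ of $r$, let
$N^{[q]}_k$ be the number of records up to time $k$ of the restriction of $S$ to
the multiples of $q$. We call them \emph{$q$-records}.

\begin{lemma}\label{flat}
There is a universal $\eps_0>0$ with the following property. Suppose that
$\eps\le\eps_0$, $A\le(1+\eps)A^*$ and $\rho(1/n)\le\eps$. Then, on a possibly
enlarged space, there are i.i.d. non-negative integer variables $b_l$ and
$1$-dependent indicators $\chi_i$ such that, for all divisors $q$ and all
multiples $k$ of $r$,
\[
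N_k-\sum_{i\le N_\infty}\chi_i\ \le\ N^{[q]}_k\ \le\
N^*_k+\sum_{l\le N^*_\infty}b_l .
\]
They satisfy $\e\chi_i\le C\eps$, $\e b_l\le C\eps$, $\e b_l^2\le C$ and
$\e\sum_{l\le N^*_\infty}b_l\le C\eps A^*$.
\end{lemma}

\begin{proof}
The records cut each of the two walks into i.i.d. cycles, up to the first
infinite one. We extend these to infinite i.i.d. sequences.

Each coarse record other than $0$ ends a $0$-block. Call the other $0$-blocks
\emph{failed}, and let $\kappa$ be their number in the first coarse cycle. By
Lemma \ref{key},
\[
A^*\e\kappa=K(0)-(A^*-1)\le A-A^*,
\]
so $\e\kappa\le\eps$. In particular $\p(m>0)\le\e\kappa+\p(S_r>0)\le2\eps$.

To bound $\e\kappa^2$, start the coarse walk at a distance $x\ge0$ below its past
maximum. Let $F(x)$ be the expected number of $0$-blocks, and $f(x)$ the expected
number of failed blocks before the next coarse record. The distance to the
maximum is at all times a non-decreasing function of $x$, so
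$F(x)\le F(0)=K(0)$. Therefore
\[
f(x)+(1-W(x))(1+K(0))=F(x)\le(1-V(x))(1+K(0)).
\]
By Lemma \ref{key}, $f(x)\le9A/A^*\le18$. The Markov property at the ends of the
failed blocks now gives $\e\kappa(\kappa-1)\le36\,\e\kappa$, so
$\e\kappa^2\le37\eps$.

Every positive $q$-record lies in a $0$-block, at or after the first time
$\tau_0$ in this block when the fine walk exceeds the previous coarse maximum.
Define
\[
\tau_{i+1}=\min\big\{t>\tau_i:S_t>S_s\mbox{ for some }
s\in[\tau_i,(\tau_i+t)/2]\big\}.
\]
Whatever $q$ is, $[\tau_i,\tau_{i+1})$ contains at most one $q$-record. Indeed,
let $t_1<t_2$ be $q$-records with $t_1\ge\tau_i$, and let $s\le t_1$ be the first
multiple of $q$ not before $\tau_i$. Then $S_{t_2}>S_s$ and
$s-\tau_i<q\le t_2-s$, so that $\tau_{i+1}\le t_2$.

So the block contains at most $1+\gamma$ $q$-records, where $\gamma$ is the
number of $\tau_i$, $i\ge1$, in it. The walk survives $r$ steps with probability
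at least $e^{-1}$. Hence Lemma \ref{max}, applied to the unkilled walk, gives
$\p(\gamma\ge i\,|\,\F_{\tau_0})\le(C\eps)^i$.

Let $b_l$ be the number of failed blocks in the $l$-th coarse cycle, plus the sum
of the $\gamma$'s over the $0$-blocks of this cycle. The upper bound on
$N^{[q]}_k$ is then clear. The first cycle has at most $1+\kappa$ $0$-blocks, and
the first two conditional moments of each $\gamma$ are at most $C\eps$. Centring
the $\gamma$'s conditionally gives martingale differences, so that
$\e b_1\le C\eps$ and $\e b_1^2\le C$. The last estimate of the lemma is Wald's
identity.

For the lower bound, let $\chi_i=1$ if the $i$-th fine cycle is finite and the
next one either has length at most $r$, or descends during its first $r$ steps by
at least the height of the $i$-th one. Otherwise let $\chi_i=0$. Suppose that
$T_i<\infty$ and $\chi_i=0$. The first multiple $s$ of $q$ not before $T_i$
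satisfies $s<T_{i+1}$ and $S_s>S_{T_{i-1}}$, so it is a $q$-record. These
$q$-records are distinct and positive, and $s\le k$ if $T_i\le k$. This proves
the lower bound.

Finally, $\p(T_1<\infty,\,S_{T_1}\le x)\le A(V(x)-V(0))$, and
$\e V(I)=\e V(R_r)=\p(g\le r)$. Hence
\[
\e\chi_i\le\p(m>0)+A\,\p(0<g\le r)=\p(m>0)+\e(N_r-1)
\le2\eps+\sum_{j\ge1}(2\eps)^j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th5}$]
The function $\rho$ is subadditive. For $j<l$ and $r_j=n_l/n_j\ge2$, averaging
the inequalities $\rho(1/n_j)\le\rho(k/n_l)+\rho((r_j-k)/n_l)$ gives
\[
\rho(1/n_j)\le\frac4{r_j}\sum_{1\le k<r_j}\rho(k/n_l).
\]
Since $\sum_{j:r_j>k}1/r_j\le2/k$, it follows from (\ref{wh}) that
\begin{equation}\label{hardy}
\sum_{j<l}\rho(1/n_j)\le8e\log a_{n_l}.
\end{equation}
Note also that $a_{n_j}$ increases to $a$.

Suppose first that $a=\infty$, and fix $\eps\le\eps_0$. By (\ref{hardy}),
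$\sum1/a_{n_j}$ converges over the indices with $\rho(1/n_j)>\eps$. Split the
other indices into finite classes, according to the value of
$[\log a_{n_j}/\log(1+\eps)]$. The series also converges over the smallest and
largest elements of the classes. By Theorem \ref{th4}, along all these indices,
$L^{(n_j)}\to L$ uniformly on $[0,\ee]$, almost surely.

Consider a class with extreme elements $j_0\le j_1$. Apply Lemma \ref{flat} with
$n=n_{j_0}$ and $r=n_{j_1}/n_{j_0}$. Fix an integer $B\ge1$ and put
\[
\Xi=\sum_{l\le BA^*}b_l+\sum_{i\le BA}\chi_i .
\]
Its mean is at most $CB\eps A^*$ and its variance at most $CBA^*$. By Chebyshev's
inequality, $\Xi\le CB\eps A^*$ except with probability $C/(\eps^2A^*)$, and these
probabilities are summable over the classes. On $\{L_\ee<B\}$, we have
$N_\infty\le BA$ and $N^*_\infty\le BA^*$ for all but finitely many classes.
Hence, almost surely on this event and for all but finitely many classes,
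\[
L^{(n_{j_1})}_{t\wedge\ee}-CB\eps\le L^{(n_j)}_{t\wedge\ee}
\le L^{(n_{j_0})}_{t\wedge\ee}+CB\eps
\]
for all $j_0\le j\le j_1$ and all multiples $t$ of $1/n_{j_0}$. By monotonicity
and the continuity of $L$, we get
$\limsup_j\sup_{t\le\ee}|L^{(n_j)}_t-L_t|\le CB\eps$ on $\{L_\ee<B\}$. We conclude
by letting $\eps\to0$ and then $B\to\infty$.

Suppose now that $a<\infty$, so that $\rho(1/n_j)\to0$ by (\ref{hardy}). Given
$\eps\le\eps_0$, Lemma \ref{flat} applies for $j_0$ large and all $j_1>j_0$.
Letting $j_1\to\infty$, it gives
\[
\p\Big(\sup_{j\ge j_0}\Lambda^{(n_j)}_\ee>\Lambda^{(n_{j_0})}_\ee\Big)
\le Ca\eps .
\]
As $\Lambda^{(n_{j_0})}_\ee\to\Lambda_\ee$ in probability, we obtain
$\limsup_j\Lambda^{(n_j)}_\ee\le\Lambda_\ee$ a.s. On the other hand, the first
grid point at or after a record of $X$ is a record of the skeleton when $j$ is
large. So eventually these are the only records of the skeleton before $\ee$,
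which proves the result.
\end{proof}

\noindent Our last result shows that the divisibility assumption cannot be
dropped.

\begin{theorem}\label{th6}
There is a L\'evy process for which $0$ is regular for $(0,\infty)$ and
$\limsup_{n\to\infty}L^{(n)}_1>L_1$ almost surely.
\end{theorem}

\begin{proof}
Let $P$ be a unit Poisson process and $Q(s)=P(s)-2s$. For $u\in[0,1)$, let $F(u)$
be the number of records, the first term included, of the sequence
$Q(\sqrt2(u+k))$, $k\ge0$. This sequence tends to $-\infty$ and has no ties. So
$F(u)$ is geometric, with a mean $\mu$ which does not depend on $u$. For fixed
$u$, it is a.s. unaffected by small enough changes of $u$ and of the mesh
$\sqrt2$.

With positive probability, $P$ has three jumps in $(\sqrt2/4,3\sqrt2/4)$ and
afterwards $Q$ never exceeds $Q(3\sqrt2/4)$. Then $F(3/4)=1$, while $F(1/4)\ge2$
because $3>2\sqrt2$. Hence
\[
\mu^*:=\e\max(F(1/4),F(3/4))>\mu .
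\]

Let $P^1,P^2,\dots$ be independent copies of $P$. For integers $n_j\ge8^j$ to be
chosen, put $\lambda_j=\sqrt2\,n_j$ and
\[
Z^j_t=-2t+\sum_{1\le i<j}2^i\big(\lambda_i^{-1}P^i(\lambda_it)-t\big).
\]
This is a compound Poisson process plus the drift $-2^j$. Since
$\sum4^j/\lambda_j<\infty$, $Z^j$ converges locally uniformly in probability to a
L\'evy process $X$. It has unbounded variation, so $0$ is regular for
$(0,\infty)$ \cite[Chapter VI]{be}. Let $0=t_0<t_1<\dots<t_{\nu_j}$ be the records
of $Z^j$ in $[0,1]$. By Theorem \ref{th1} and $L_1>0$, $\nu_j\to\infty$ in
probability, however the $n_j$ are chosen.

Suppose that $n_1,\dots,n_{j-1}$ are fixed, and put
$u_i(n)=\lceil nt_i\rceil-nt_i$. From $t_i$ until the next jump of $Z^j$,
\[
Z^{j+1}(t_i+s/\lambda_j)-Z^{j+1}(t_i)=2^j\lambda_j^{-1}Q_i(s),
\]
where the $Q_i$ can be extended to independent copies of $Q$, independent of
$Z^j$. Let $F_i$ be the corresponding copies of $F$.

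We first choose an integer $\ell_j$. The numbers $1,t_1,\dots,t_{\nu_j}$ are a.s.
linearly independent over $\mathbb Q$. By Kronecker's theorem, the points
$(u_i(n))_{1\le i\le\nu_j}$ become dense in the torus when $n$ runs over a long
interval of integers, uniformly in the position of this interval. Also, each
$F_i$ is a.s. constant near $1/4$ and near $3/4$. So there is $\ell_j$ such that,
whatever $n_j$ is, with probability at least $1-1/j$ some
$n\in J_j:=[n_j,n_j+\ell_j]$ satisfies
\begin{equation}\label{best}
F_i(u_i(n))=\max(F_i(1/4),F_i(3/4)),\qquad1\le i\le\nu_j .
\end{equation}

Now let $n_j\to\infty$. Then $Z^{j+1}-Z^j\to0$ uniformly on $[0,1]$ in
probability, and $\lambda_j/n\to\sqrt2$ uniformly for $n\in J_j$. The process
$Z^j$ jumps strictly above its past supremum at $t_i$, $i\ge1$. After each $t_i$
it decreases linearly for a while, and then stays bounded away from its supremum
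until the next record. Moreover $Q_i(s)\to-\infty$. It follows that for $n_j$
large, with probability at least $1-1/j$, the number of records in $[0,1]$ of the
skeleton of $Z^{j+1}$ with mesh $1/n$ is
\begin{equation}\label{count}
\sum_{i=0}^{\nu_j}F_i(u_i(n)),\qquad\mbox{for all }n\in J_j .
\end{equation}
Fix such an $n_j$. These finitely many skeletons have no ties, because the jumps
of $Z^{j+1}$ are rational multiples of $\sqrt2$ and its drift is a non-zero
rational. So if the later $n_i$ are large enough, (\ref{count}) is also the value
of $\Lambda^{(n)}_1$ for $X$, with probability at least $1-2/j$. Each $n_i$ is
subject to finitely many lower bounds, and the construction can be carried out.

For any deterministic choice of $m_j\in J_j$, the law of large numbers gives
$\Lambda^{(m_j)}_1/\nu_j\to\mu$ in probability. On the other hand
$\Lambda^{(m_j)}_1/a_{m_j}\to L_1$ in probability. Hence $a_n/a_{n_j}\to1$
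uniformly for $n\in J_j$, and $\nu_j/a_{n_j}\to L_1/\mu$ in probability. By
(\ref{best}), (\ref{count}) and the law of large numbers again,
\[
\max_{n\in J_j}L^{(n)}_1\ge\frac{\mu^*}\mu L_1-o(1)\quad\mbox{in probability.}
\]
Therefore $\limsup_nL^{(n)}_1\ge(\mu^*/\mu)L_1>L_1$ almost surely.
\end{proof}

\end{document}
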